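\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Catalan Hashing Without Erasure Codes:\\
Simpler and Faster Updates for Variable-Length Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conway, Koml\'os, and Kuszmaul recently showed that a hash table at load factor $1-\eps$ can store items of arbitrary lengths and still have the locality of linear probing. Their table has amortized expected scan cost $O(|x|/\eps)$ for finding an item $x$, $O(1/\eps)$ for a negative query, and $O(|x|\eps^{-1}\log^{1+\delta}|x|)$ for an update.

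We give a short, self-contained proof of their theorem, which also improves the update bound to $O(|x|/\eps)$ and needs amortization only for insertions. The main ingredient is a greedy allocator that makes memory available gradually, in bit-reversed order. It places $s$ words within expected distance $O(s)$ of their hash, never disturbs an earlier allocation, and is analyzed with Markov's inequality. The resulting table has no erasure codes, backup copies, or fingerprints. The cache-oblivious bounds follow as well, with a smaller cache than before.
\end{abstract}

\section{Introduction}

Linear probing~\cite{Peterson,Knuth} keeps each item near the cell to which it hashes, so an operation touches only a short stretch of the array. The length of this stretch is the operation's \emph{scan cost}. When every item fills one cell, graveyard hashing~\cite{BKK} achieves expected scan cost $O(1/\eps)$ at load factor $1-\eps$.

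With \emph{Catalan hashing}, Conway, Koml\'os, and Kuszmaul~\cite{CKK} extended this guarantee to items $x$ of any length $|x|\ge1$. Their main result~\cite[Theorem~1.4]{CKK} gives amortized expected scan cost $O(|x|/\eps)$ for positive queries, $O(1/\eps)$ for negative queries, and $O(|x|\eps^{-1}\log^{1+\delta}|x|)$ for insertions and deletions, for any constant $\delta>0$. (Logarithms in this bound are taken to be at least $1$.) The construction pairs a nearly full static table with a small, lightly loaded buffer for recent insertions.

Most of the work goes into the buffer. A short item may hash into the middle of a long one, and it can afford neither to walk past the long item nor to shift it. In~\cite{CKK} the short item overwrites part of the long one, which is protected by an erasure code. Items that lose too many words are restored from a backup table, and this table is the source of the logarithmic factor. Two tables of fingerprints keep negative queries cheap, and a further mechanism handles keys that are deleted and then inserted again. How much of this is necessary?

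\paragraph{This Paper: Leaving Room in Advance.}
We show that all of these components can be dropped if long items leave suitable room for later arrivals. We keep the static layout of~\cite{CKK} and its division into a static table and a buffer, and we replace the rest. In both tables, the items that hash to one location are concatenated into a string, called a \emph{bucket}. The other items in a key's bucket have expected total length $O(1)$, so it suffices to make the first $s$ words of a bucket accessible at a cost proportional to $s$. The proof has three parts and assumes no result from~\cite{CKK}.

\paragraph{Part 1: Putting the Longest Item Last (Static, High Load Factor).}
The anti-Robin-Hood layout of~\cite{CKK} is what one gets by sweeping over the table with a stack. We add one rule: each bucket ends with its longest item. A query for a deleted key then either stops at the first word of the deleted item, or skips that item on the way to another one that is at least as long. This makes a deletion flag sufficient.

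\begin{restatable}[Static Table with Deletion Flags]{theorem}{thmStatic}
\label{thm:static}
Let $\eta\in(0,1)$. A set of items of total length at most $(1-\eta)N$ can be stored in $N$ cells so that finding or deleting an item $x$ has expected travel $O(|x|/\eta)$, and every negative query, including one for a deleted key, has expected travel $O(1/\eta)$.
\end{restatable}

Here \emph{travel} is the total distance that an operation moves along the array. It bounds both scan cost and I/Os.

\paragraph{Part 2: Allocating by Age (Dynamic, Low Load Factor).}
We give each slot of the buffer a birth time, namely its index with the bits reversed, and advance a clock as space is allocated. Slots of similar age are then evenly spread. A request for $s$ slots tries $4s$ old slots near its hash, then $4s$ slots of half that age, and so on. Each round reaches twice as far as the one before. However, a young slot can only have been taken by a recent request that also needed many rounds, and so our bound on the probability of needing another round falls by a factor of four each time.

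\begin{restatable}[Dynamic Table at Low Load Factor]{theorem}{thmBuffer}
\label{thm:buffer}
Let $n$ be a power of two. There is an initially empty table of $4n$ cells that supports any operation sequence whose insertions have total length at most $n/128$. Finding, inserting, or deleting an item $x$ has expected travel $O(|x|)$, and a negative query has expected travel $O(1)$.
\end{restatable}

\paragraph{Part 3: Combining the Tables (Dynamic, High Load Factor).}
Interleaving the two tables and rebuilding periodically, as in~\cite{CKK}, gives our main result. It implies \cite[Theorem~1.4]{CKK} for every $\delta>0$.

\begin{restatable}[Dynamic Table at High Load Factor]{theorem}{thmMain}
\label{thm:main}
For every $\eps\in(0,1/2)$, there is a dynamic Catalan hash table with load factor $1-\eps$ in which finding or deleting an item $x$ has expected scan cost $O(|x|/\eps)$, a negative query has expected scan cost $O(1/\eps)$, and inserting an item $x$ has amortized expected scan cost $O(|x|/\eps)$.
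\end{restatable}

We also recover the external-memory result~\cite[Corollary~1.5]{CKK}, which assumes a cache of size $\Omega(B+s_{\max}\eps^{-2}\log^3m)$. Here $B$ is the block size, $m$ is the number of cells, and $s_{\max}$ is the largest item length.

\begin{restatable}[External Memory]{corollary}{corEM}
\label{cor:em}
Suppose that the cache holds the query key and $C(B+s_{\max})$ more words, for a large enough constant $C$. The table of Theorem~\ref{thm:main} is cache-oblivious. Its amortized expected I/O cost is $1+O(|x|/(\eps B))$ for finding, inserting, or deleting $x$, and $1+O(1/(\eps B))$ for a negative query.
\end{restatable}

\paragraph{Paper Outline.}
Section~\ref{sec:prelim} fixes the model, and Sections~\ref{sec:static}--\ref{sec:combine} carry out the three parts. Appendix~\ref{app:rebuild} implements rebuilds sequentially and proves Corollary~\ref{cor:em}.

\subsection{Additional Related Work}

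The closest work is~\cite{CKK}, which contains the only earlier proof of its main theorem that we know of. We take three things from it: the nested last-in-first-out layout with its parenthesis tags, the idea of analyzing that layout by removing one item at a time (our Lemma~\ref{lem:prefix} adapts the proof of its Theorem~1.3), and the periodically emptied, interleaved buffer. The last of these was in turn inspired by graveyard hashing~\cite{BKK}. Earlier work on variable-length items includes Thorup's analysis of linear probing for strings~\cite{Thorup}, where the cost depends on the second moment of the lengths, and PaCHash~\cite{PaCHash}, which is static and keeps an index in internal memory. Storing a bucket as one string is the idea behind the array hash table of Askitis and Zobel~\cite{AZ}.

The allocator also has familiar ingredients. Falling through a sequence of shrinking subtables goes back to multilevel hashing~\cite{BK} and appears in funnel hashing~\cite{FKK}. Interleaved layers with power-of-two strides are used in the backup table of~\cite{CKK}, and by Krapivin, Kuszmaul, and Wang~\cite{KKW}, whose unit-size insertions skip free cells to help later ones. The even spread of the bit-reversed order is due to van der Corput~\cite{vdC}; Bender, Kuszmaul, and Zhou~\cite{BKZ} use a bit-reversed layout to resize hash tables. What is new here, to our knowledge, is to define the layers by age, so that they change over time and are continually supplied with untouched slots.

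\section{Preliminaries}
\label{sec:prelim}

\paragraph{Items and Load Factor.}
We work in the model of~\cite{CKK}. The table is a cyclic array of $m$ cells. Each cell has one word, large enough for an index into the array, and $O(1)$ tag bits. An item $x$ is a string of $|x|\ge1$ words from which its key and value can be read. We write $\Vol(T)=\sum_{x\in T}|x|$. Load factor $1-\eps$ means that the items present may have total length up to $(1-\eps)m$. A query is given only a key. It is \defn{positive} if an item with that key is present, and \defn{negative} otherwise. Only absent keys are inserted, and only present keys are deleted. A deleted key may return with a value of a different length.

\paragraph{Hashing.}
A fully random function $h$ maps keys to independent uniform points of $[0,1)$, and an item has the hash of its key. The operation sequence is chosen independently of $h$.

\paragraph{Scan Cost and Travel.}
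The \defn{scan cost} of an operation is the length of the shortest cyclic interval covering the cells that it accesses. Picture these accesses as made by a head that starts at the first accessed cell and steps between adjacent cells, in either direction. The number of steps is the operation's \defn{travel}. Scan cost is at most travel plus one, and is never more than $m$.

As in~\cite{CKK}, an operation may use temporary working memory, which does not count toward scan cost; Appendix~\ref{app:rebuild} accounts for its I/Os. Between operations, we keep only $O(1)$ words outside the array.

\section{Putting the Longest Item Last (Static, High Load)}
\label{sec:static}

Fix a set $T$ with $\Vol(T)\le(1-\eta)N$, to be stored in $N$ cells indexed modulo $N$. The \defn{home} of a key $k$ is $c(k)=\lfloor Nh(k)\rfloor$. \defn{Bucket} $j$ is the concatenation of the items with home $j$, in any order that puts a longest one last. Let $a_j$ be its length in words.

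\paragraph{The Layout.}
Sweep once around the table, starting at any cell with an empty stack. At cell $j$, push the words of bucket $j$ so that its first word is on top. Then, if the stack is nonempty, pop one word into cell $j$. If words remain at the end, make a second lap and pop them into the cells that are still empty.

Tags mark the empty cells, the first and last word of each bucket (\textsc{open} and \textsc{close}), and the last word of each item. The first word of an item has two more tags: \textsc{final}, set if the item is the last in its bucket, and \textsc{dead}, set when the item is deleted.

\paragraph{Queries and Deletions.}
A nonempty bucket begins at its home cell. So a query for $k$ reports absence at once if cell $c(k)$ has no \textsc{open} tag. Otherwise it reads bucket $c(k)$ in order, looking for an item with key $k$ that is not dead. It reports absence when the bucket ends, or when it reads a word of the bucket tagged both \textsc{final} and \textsc{dead}. A deletion finds its item in this way, returns to the item's first word, and sets \textsc{dead}.

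\paragraph{Analysis.}
We first locate the $s$-th word of a bucket, and then bound its expected distance from home.

\begin{lemma}
\label{lem:layout}
For $1\le s\le a_j$, the first $s$ words of bucket $j$ can be read by scanning $L<N$ cells starting at $j$, where $L$ is the least $\ell\ge1$ such that
\begin{equation}
\label{eq:L}
  \ell\ \ge\ s+a_{j+1}+\dots+a_{j+\ell-1}.
\end{equation}
Equality holds at $\ell=L$.
\end{lemma}

\begin{proof}
We may imagine that the second lap repeats the pushes of the first. The leftover words lie at the bottom of the stack, so the repeated words behave as before, and the leftovers are popped exactly where the first lap had nothing to pop.

Follow the sweep from the first push of bucket $j$. Until its $s$-th word leaves the stack, the number of words at or above that word after $\ell$ cells is $s+a_{j+1}+\dots+a_{j+\ell-1}-\ell$. This number falls by at most one per cell, and the word is popped when it first equals zero. That happens at $\ell=L$, and $L<N$ because $\ell=\Vol(T)$ satisfies~\eqref{eq:L}. Any bucket pushed in the meantime is popped in full before bucket $j$ resumes. Hence the \textsc{open} and \textsc{close} tags nest like parentheses, and a depth counter picks out the words of bucket $j$.
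\end{proof}

\begin{lemma}
\label{lem:prefix}
Fix a key $k$. Condition on $j=c(k)$ and on the set of items with home $j$. Then for each $s\in\{1,\dots,a_j\}$, the number $L$ in Lemma~\ref{lem:layout} satisfies $\E[L]\le s/\eta$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of items outside bucket $j$. Their offsets $d_y=(c(y)-j)\bmod N$ are independent and uniform in $\{1,\dots,N-1\}$, and Lemma~\ref{lem:layout} gives
\[
  L=s+\sum_{y\in Y}|y|\cdot\ind[d_y<L].
\]
Let $L_y$ be the value of $L$ when $y$ is left out of $T$. It is independent of $d_y$, and $L_y\le L$ because leaving out $y$ can only lower the right side of~\eqref{eq:L}. If $d_y\ge L_y$, then $y$ contributes nothing to~\eqref{eq:L} at $\ell=L_y$, so $L\le L_y\le d_y$. Therefore
\[
  \Pr[d_y<L]\le\Pr[d_y<L_y]=\frac{\E[L_y]-1}{N-1}\le\frac{\E[L]}{N}.
\]
It follows that $\E[L]\le s+(1-\eta)\E[L]$, which is the claim.
\end{proof}

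\thmStatic*
\begin{proof}
Consider a query for $k$, and write $|x|=0$ if it is negative. Let $W$ be the total length of the items in bucket $j=c(k)$, dead or not, whose keys differ from $k$. Then $\E[W]\le\Vol(T)/N<1$.

If $T$ has no dead item with key $k$, the whole bucket has length $W+|x|$. Suppose instead that it has such an item $z$. If $z$ is last in the bucket, the query reads at most $W+1$ words. If not, then $z$ is no longer than the last item, so the bucket has length $W+|z|\le2W$.

In every case the query reads at most $s=\min\{a_j,\,2W+1+|x|\}$ words of the bucket. This number is fixed by the conditioning in Lemma~\ref{lem:prefix}, so the expected travel is at most $\E[s]/\eta\le(3+|x|)/\eta$. A deletion travels at most twice as far as a query.
\end{proof}

\section{Allocating by Age (Dynamic, Low Load)}
\label{sec:buffer}

The dynamic table stores each bucket in a linked list that roughly doubles when it runs out of room. The task is to find space for these lists near their homes. We solve this allocation problem first.

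\subsection{The Allocator}

There are $n$ \defn{slots} in a cycle, where $n$ is a power of two. A fixed sequence of \defn{requests} arrives, each made by some \defn{owner}. A request of size $s$ must be given $s$ free slots, which then stay occupied. We assume that
\begin{enumerate}
\item[(A1)] the successive requests of each owner have sizes $1,2,4,\dots$;
\item[(A2)] all requests together have size at most $n/64$; and
\item[(A3)] the owners have distinct home slots, assigned by a uniformly random injection.
\end{enumerate}

\paragraph{Why the Nearest Free Slots Do Not Work.}
If a request of size $s$ takes $s$ consecutive slots, a later request of size $1$ lands among them with probability about $s/n$. Its expected travel is then $\Omega(s^2/n)$. We avoid this by holding back a sparse set of slots everywhere and releasing it over time.

\paragraph{Ages and Lanes.}
The \defn{birth time} of slot $i\in\{0,\dots,n-1\}$ is the number obtained by reversing the $\log_2n$ bits of $i$. A \defn{clock} $t$ starts at $n/2$ and increases by $32s$ after a request of size $s$ is served. By (A2), $n/2\le t\le n$ throughout. The \defn{age} of a slot is $t$ minus its birth time. For $p=4,8,\dots,n$, \defn{lane $p$} consists of the slots whose current age lies in
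\[
  (\,n/p,\ 2n/p\,].
\]
The lanes are disjoint. They change with the clock, but do not depend on the homes.

Divide the slots into $n/p$ aligned \defn{$p$-groups} of $p$ consecutive slots. Then \emph{lane $p$ has exactly one slot in each $p$-group}. Indeed, the birth times in the lane are $n/p$ consecutive integers in $[0,n)$, so their low $\log_2(n/p)$ bits take every value once. After reversal these are the high bits of the index, which name the group.

\paragraph{Serving a Request.}
Consider a request of size $s$. For $p=4,8,\dots,n/(4s)$, its \defn{window} in lane $p$ consists of the lane's slots in $4s$ cyclically consecutive $p$-groups, beginning with the group that contains the owner's home. The request probes its windows in increasing order of $p$, each from left to right, and takes the first $s$ free slots that it sees. It \defn{reaches} lane $p$ if it probes any slot of its window in that lane.

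\subsection{Analysis}

The first lemma limits who can have taken the slots of a lane. When the clock reads $t$, call an earlier request \defn{$p$-recent} if it was served at a clock value greater than $t-2n/p$.

\begin{lemma}
\label{lem:recent}
Just before any request, the $p$-recent requests have total size at most $n/(16p)$, and every occupied slot of lane $p$ was taken by a $p$-recent request that reached lane $p$. Moreover, every request succeeds.
\end{lemma}

\begin{proof}
Together, the $p$-recent requests advanced the clock by less than $2n/p$. Dividing by $32$ gives the first claim. Now consider an occupied slot of lane $p$. Its age is at most $2n/p$, and was positive when it was taken, so the request that took it is $p$-recent. Its age at that time was also at most $2n/p$, so it then belonged to a lane $p'\ge p$. The request that took it had therefore reached lane $p$.

In particular, at most $1/16$ of any lane is occupied. The last window of a request of size $s$ is an entire lane of $4s$ slots, so it contains at least $s$ free ones.
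\end{proof}

We would like to treat a window as a random sample of its lane. The obstacle is that an owner uses the same home for all of its requests, so the occupied slots depend on that home. By (A1), however, the owner's earlier requests are too small to matter.

\begin{lemma}
\label{lem:tail}
Every request reaches lane $p$ with probability at most $16/p^2$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all requests at once. The case $p=4$ is trivial. Assume the bound for $p$, and consider a request $r$ of size $s$, with owner $u$, that has a window in lane $2p$. Let $A$ be the set of occupied slots just before $r$, let $\Lambda$ be lane $p$ at that time, and let $I\subseteq\Lambda$ be the window of $r$. By Lemma~\ref{lem:recent} and the induction hypothesis,
\begin{equation}
\label{eq:lane}
  \E|A\cap\Lambda|\ \le\ \frac{n}{16p}\cdot\frac{16}{p^2}\ =\ \frac{n}{p^3}.
\end{equation}

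Define $A'$ like $A$, but in a second execution where the requests of $u$ advance the clock without taking any slots. Then $A'$ is determined by the homes of the other owners. We claim that $A'\subseteq A$. A request of $u$ clearly preserves the inclusion between the two occupied sets. Any other request has the same probe sequence in both executions, and by the inclusion it stops no later in the second. Every slot that it takes in the second execution is thus probed in the real one, and is occupied there afterwards. This proves the claim. Comparing sizes and using (A1), we get
\[
  |A\setminus A'|=s-1.
\]

If $r$ reaches lane $2p$, then fewer than $s$ of the $4s$ slots of $I$ were free. So $|A\cap I|>3s$, and hence $|A'\cap I|>2s$.

On the other hand, a given slot of $\Lambda$ lies in $I$ for exactly $4sp$ choices of the home of $u$. There are at most $n/64$ owners, so given the other homes, each choice has probability at most $2/n$. Together with $A'\subseteq A$ and~\eqref{eq:lane}, this yields
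\[
  \E|A'\cap I|\ \le\ \frac{8sp}{n}\cdot\E|A'\cap\Lambda|\ \le\ \frac{8s}{p^2}.
\]
By Markov's inequality, $r$ reaches lane $2p$ with probability at most $4/p^2=16/(2p)^2$.
\end{proof}

The \defn{tour} of a request is the walk that starts at its owner's home, visits the probed slots in order, and returns home. A window in lane $p$ adds $O(sp)$ steps to the tour. By Lemma~\ref{lem:tail}, the expected length of the tour of a request of size $s$ is at most
\begin{equation}
\label{eq:tour}
  \sum_{p=4,8,16,\dots}\frac{16}{p^2}\cdot O(sp)=O(s).
\end{equation}

\subsection{From the Allocator to a Hash Table}

The home of a key $k$ is now slot $\lfloor nh(k)\rfloor$, and bucket $i$ is the concatenation, in hash order, of the items present with home $i$. The bucket is stored in a prefix of a linked list of slots, one word per slot, with tags marking the ends of items. Each slot has four cells. Two of them, together with an occupancy tag, are handed out by the allocator and hold a data word and a link. The other two cells of slot $i$ always hold the current length of bucket $i$ and a pointer to the start of its list.

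An operation reads the whole bucket of its key into working memory. An update then adds or removes its item and writes the bucket back from the start of the list. Whenever the list is too short, the bucket, acting as an owner, makes its next request and appends the new slots in probe order. (The size of that request is one more than the number of slots in the list.) Lists never shrink, and slots beyond the end of the bucket are not visited.

\thmBuffer*
\begin{proof}
Fix an operation on a key $k$, and write $|x|=0$ if it is a negative query. Partition $k$ and all inserted keys into classes according to their homes. Condition on this partition, but not on the homes themselves. This fixes the length of every class's bucket at every time, and so fixes the request sequence. By symmetry, the homes of the classes form a uniformly random injection. Thus (A1) and (A3) hold. A list grows from $2^i-1$ to $2^{i+1}-1$ slots only when its bucket has length at least $2^i$. So the requests total at most twice the inserted length, which gives (A2).

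Let $w$ be the larger of the lengths of $k$'s bucket before and after the operation; it too is fixed by the partition. The first $w$ slots of the list come from requests of total size at most $2w$. Allocating these slots, or following the links through them, takes no more than a constant times the total length of the tours of those requests. By~\eqref{eq:tour}, the conditional expected travel is $O(1+w)$. Finally, each other item present shares the home of $k$ with probability $1/n$, so $\E[w]\le|x|+1$.
\end{proof}

\section{Combining the Tables (Dynamic, High Load)}
\label{sec:combine}

\paragraph{Interleaving and Space.}
Let $n$ be the largest power of two that is at most $\eps m/8$. The \defn{buffer} is the table of Theorem~\ref{thm:buffer}, with $n$ slots. (If $\eps m<8$, set $n=0$ and omit the buffer.) The remaining $N=m-4n\ge(1-\eps/2)m$ cells form the \defn{main table}. Since $(1-\eps)m\le(1-\eps/2)N$, Theorem~\ref{thm:static} applies to it with $\eta=\eps/2$.

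Give main cell $j$ the coordinate $j/N$ and the four cells of slot $i$ the coordinate $i/n$, and arrange all cells in order of coordinate. An arc of length $\lambda$ then contains at most $\lambda m+5$ cells. So a step in the main table costs $O(1)$ steps in the array, and a step in the buffer costs $O(1/\eps)$. The two homes of a key $k$ both have coordinates within $1/n$ of $h(k)$, so they are $O(1/\eps)$ cells apart.

\paragraph{Operations.}
Time is divided into \defn{phases}. At the start of a phase, the main table holds exactly the items present, and the buffer is in its initial state. A query searches both tables. A deletion does the same, and deletes the item from the table in which it is found. An insertion goes to the buffer, unless this would bring the total length inserted during the phase above $n/128$. In that case we \defn{rebuild}: we lay out all items present, including the new one, in the main table, reset the buffer, and start a new phase.

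\thmMain*
\begin{proof}
The phases, the set stored in the main table in each phase, and the operations passed to each table depend only on the operation sequence, and not on $h$. Theorems~\ref{thm:static} and~\ref{thm:buffer} therefore apply within every phase. Apart from rebuilds, an operation on an item $x$ has expected travel $O(|x|/\eps)$ in the main table and $O(|x|)\cdot O(1/\eps)$ in the buffer, and it spends $O(1/\eps)$ steps moving between the two homes. For a negative query, all three terms are $O(1/\eps)$.

A rebuild has scan cost at most $m$. The insertions of the phase that it ends, including the one that triggers it, have total length at least $\max\{1,n/128\}=\Omega(\eps m)$. Charging $O(1/\eps)$ to each of their words pays for the rebuild.
\end{proof}

\appendix

\section{Rebuilding in External Memory}
\label{app:rebuild}

The scan bound holds however a rebuild is implemented. Here we give an implementation that is efficient in I/Os and, like that of~\cite{CKK}, writes the new table over the old one. A \defn{run} is a maximal interval of nonempty cells of the main table.

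\begin{lemma}[Rebuilding with Stacks]
\label{lem:rebuild}
A rebuild can be performed with expected travel $O(m)$, using $O(s_{\max})$ words of working memory and $O(m)$ pushes and pops on $O(1)$ stacks. With probability $1-O(m^{-2})$, the stacks never hold more than $O(\eps m+s_{\max}\eps^{-2}\log m)$ words.
\end{lemma}

\begin{proof}
Let $j_0$ be a main cell that follows an empty one. Go once around the buffer, reading each bucket and returning to its home, and then clear the buffer. Condition on the partition of keys as in the proof of Theorem~\ref{thm:buffer}. By~\eqref{eq:tour}, all tours together have expected length $O(n)$ in slots, so the expected travel is $O(m)$. This produces the buffered items in hash order. With $O(1)$ passes between stacks, add the new item and rotate the list so that it is sorted by main home, starting from $j_0$.

Now perform the sweep of Section~\ref{sec:static}, starting at $j_0$. Whenever its first lap arrives at an old run, empty that run before continuing, as follows. Walk to the end of the run and then back, moving each word onto a second stack. After moving an \textsc{open} word, pop up to and including the first \textsc{close} word. Buckets nest and do not straddle empty cells, so the popped words are exactly the old bucket of the current cell. Save it, with its home, on a third stack, from which the old buckets will come off in increasing order of home.

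When the sweep is ready to process cell $j$, the old bucket $j$ and the listed items with home $j$ are thus on top of their stacks. Form the new bucket by passing over these items, discarding the dead ones and holding back the longest seen so far until the end. Set its tags and push it. The sweep writes only to empty cells, each cell is visited $O(1)$ times, and each word is pushed $O(1)$ times.

At any moment the stacks hold at most the list, the contents of one old run, and words bound for one new run. A run of length $r$ is an interval that is home to $r$ words. For a fixed interval of length $r$, the number of such words is a sum of independent terms in $[0,s_{\max}]$ with mean at most $(1-\eps/2)r$. By a Chernoff bound, it reaches $r$ with probability $\exp(-\Omega(\eps^2r/s_{\max}))$. A union bound over the at most $m^2$ intervals shows that, with probability $1-O(m^{-2})$, all old and new runs have length $O(s_{\max}\eps^{-2}\log m)$.
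\end{proof}

We count I/Os as cache misses in the ideal-cache model~\cite{FLPR}. Following~\cite{CKK}, the array is stored with a uniformly random rotation, independent of $h$.

\corEM*
\begin{proof}
No algorithm above refers to the block size or the cache size. If $B\ge m$, the array and the stacks stay in cache from initialization on, so assume $B<m$. Of the $m$ pairs of cyclically adjacent memory positions, $O(m/B)$ lie in different blocks. Because of the rotation, each step of the head changes block with probability $O(1/B)$. An operation with travel $D$ therefore incurs $1+O(D/B)$ expected I/Os in the array.

Keep the top two blocks of every stack in cache, so that a push or pop costs $O(1/B)$ amortized I/Os. An operation that does not rebuild can process its buckets one item at a time, using $O(s_{\max})$ cached words and $O(1)$ stack operations per word that it reads or writes. Its working memory thus adds $O(D/B)$ amortized I/Os. By Lemma~\ref{lem:rebuild}, a rebuild adds $O(m/B)$ expected I/Os. The travel bounds and the charging argument in the proof of Theorem~\ref{thm:main} now give the result.
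\end{proof}

\end{document}
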